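\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Ellipticity in families]{Gromov ellipticity of open varieties is not a deformation invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

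\begin{abstract}
We show that Gromov's algebraic ellipticity is \emph{neither open nor closed} in families of smooth complex varieties with a simultaneous normal crossing compactification, in every dimension at least four. In an explicit family of affine sevenfolds the flexible members are dense, whereas a very general member has no dominating spray and has a non-trivial Makar-Limanov invariant. The proof combines the quadric bundles of Hassett, Pirutka and Tschinkel \cite{hpt} with an obstruction to sprays coming from zero-cycles at infinity, and with a construction of additive group actions on varieties of hyperbolic pairs.
\end{abstract}

\maketitle

\small
\tableofcontents
\normalsize

\section{Introduction}\label{intro}

Let $Z$ be a smooth irreducible variety over $\CC$. A \emph{spray} on $Z$ consists of an algebraic vector bundle $p:E\to Z$ and a morphism $\sigma:E\to Z$ which agrees with $p$ on the zero section. It is \emph{dominating} if, for every $P\in Z$, the differential of $\sigma|_{E_P}$ at the origin maps onto $T_PZ$. Following Gromov \cite{gromov}, one calls $Z$ (algebraically) \emph{elliptic} if it has a dominating spray. This is the condition under which the approximation theorems of Oka theory hold for regular maps to $Z$; see \cite{forst}.

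An action of $\Ga$ is a spray with $E=Z\times\Aff^1$. A smooth affine variety $Z$ is \emph{flexible} if the velocities of its $\Ga$-actions span every tangent space. Flexible varieties are elliptic, and in dimension at least two their automorphism groups are infinitely transitive \cite{afkkz}. The \emph{Makar-Limanov invariant} $\ML(Z)$ is the ring of regular functions fixed by all $\Ga$-actions. It reduces to $\CC$ when $Z$ is flexible.

Among smooth complete varieties, the rational ones are elliptic by a theorem of Banecki \cite{banecki}. So are cubic hypersurfaces \cite{kzcubic} and quartic double spaces \cite{dkz} of dimension at least two. The last class contains varieties which are not stably rational, so the known obstructions to stable rationality do not by themselves obstruct ellipticity. The survey \cite{zaid} describes the subject and its open questions.

It is a basic question whether ellipticity is preserved under deformation. Its holomorphic counterpart, for Oka manifolds, was studied by L\'arusson \cite{lar}. For open varieties the question needs some control at infinity: in the family $\{x\in\Aff^1\mid tx\neq1\}$ only the member $t=0$ is elliptic, but this is because a boundary point has escaped. We say that $\cZ\to S$ is a \emph{log smooth family} if $S$ is smooth and connected and
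\begin{equation}\label{logsmooth}
\cZ=\overline{\cZ}-\cD,
\end{equation}
where $\overline{\cZ}\to S$ is smooth and projective, and $\cD$ is a divisor with simple normal crossings relative to $S$. The members of such a family are diffeomorphic and have the same logarithmic Hodge numbers. To our knowledge, it was not known whether ellipticity is an open condition, or a closed one, in log smooth families.

For rationality, the deformation problem was solved by Hassett, Pirutka and Tschinkel, and we shall use their examples. Let $A(x)$ be a symmetric $4\times4$ matrix whose entries are polynomials of degree at most two in $x=(x_1,x_2)$. We write
\begin{equation}\label{forms}
b(y,z):=y^{T}A(x)z,\qquad q(y):=b(y,y).
\end{equation}
After homogenizing in $x$, the form $q$ defines a hypersurface of bidegree $(2,2)$, with its projection
\begin{equation}\label{Yq}
Y_q\subset\PP^2\times\PP^3,\qquad \pi:Y_q\to\PP^2.
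\end{equation}
Let $L=\PP^2-\Aff^2$. Let $B$ be the set of those $q$ for which the homogenized determinant of $A$ defines a smooth octic $\Delta$ transversal to $L$. It is a Zariski open subset of a vector space. It is non-empty by Bertini's theorem, as the singular locus of the symmetric determinant has codimension three in the space of symmetric matrices. We call $q$ \emph{isotropic} if it has a non-trivial zero over $\CC(x_1,x_2)$.

A smooth projective variety $Y$ is \emph{universally $\CH_0$-trivial} if $\deg:\CH_0(Y_F)\to\ZZ$ is bijective for every field $F\supset\CC$. The two halves of the proof of the main theorem of \cite{hpt} establish the following.

\begin{thm}[{\cite[Theorem 1 and its proof]{hpt}}]\label{hptthm}
\leavevmode
\begin{enumerate}
\item[a)] The isotropic forms are dense in $B$ for the Euclidean topology.
\item[b)] For very general $q\in B$, the variety $Y_q$ is not universally $\CH_0$-trivial.
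\end{enumerate}
\end{thm}

Here ``very general'' means outside a countable union of proper closed subvarieties. Part a) comes from the density of Noether--Lefschetz loci and Springer's theorem on extensions of odd degree. Part b) comes from the specialization method of Voisin \cite{voisin} and of Colliot-Th\'el\`ene and Pirutka \cite{ctp}.

Our purpose is to show that, once $\pi^{-1}(L)$ is removed, the same dichotomy governs the existence of sprays. This answers the deformation question for log smooth families in the negative.

\begin{thm}\label{mt}
For $q\in B$, set
\begin{align}
U_q&:=\{(x,[y])\in\Aff^2\times\PP^3\mid q(y)=0,\ A(x)y\neq0\},\label{Uq}\\
W_q&:=\{(x,[y],[z])\in\Aff^2\times\PP^3\times\PP^3\mid q(y)=q(z)=0,\ b(y,z)\neq0\},\label{Wq}\\
X_q&:=\{(x,y,z)\in\Aff^2\times\Aff^4\times\Aff^4\mid q(y)=q(z)=0,\ b(y,z)=1\}.\label{Xq}
\end{align}
These are smooth irreducible varieties of dimensions $4$, $6$ and $7$, and the last two are affine. Fix $n\geq0$, and let $Z_q$ stand for one of $U_q\times\Aff^n$, $W_q\times\Aff^n$, $X_q\times\Aff^n$.
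\begin{enumerate}
\item The $Z_q$ form a log smooth family over a dense open subset $B^\circ\subset B$.
\item If $q$ is isotropic, then $Z_q$ is elliptic and $X_q\times\Aff^n$ is flexible.
\item If $q$ is very general, then $Z_q$ is not elliptic and $\ML(X_q\times\Aff^n)=\CC[x_1,x_2]$.
\end{enumerate}
Thus the elliptic members and the non-elliptic members are both dense in $B^\circ$ for the Euclidean topology. In particular, in log smooth families ellipticity is neither open nor closed in any dimension $\geq4$. The same holds for affine varieties in any dimension $\geq6$, and for flexibility in any dimension $\geq7$.
\end{thm}

The closest earlier work on additive group actions is that of Dubouloz and Kishimoto. In \cite{dk1} they exhibit affine varieties covered by affine lines which contain no cylinder, and in \cite{dk2} they study cylinders in families. The method of examining the point at infinity of an affine line over a function field is familiar from their work. The link between affine lines over arbitrary fields and rationality properties is developed by Asok and Morel \cite{am}. Our examples are not complete, and the deformation question for \emph{complete} varieties is not settled here; see \S\ref{complete}.

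\subsubsection{Layout} In \S\ref{pairs} we show that, for every $q\in B$, additive group actions act transitively on the fibres of $X_q\to\Aff^2$. Everything then depends on whether one can also move in the base. In \S\ref{reduction} we state the two results which decide this, and deduce Theorem \ref{mt} from them. They are proved in \S\ref{isotropic} and \S\ref{general}. The appendix records the standard results that we quote.

\section{The variety of hyperbolic pairs}\label{pairs}

In this section $q\in B$ is arbitrary, and we omit it from the notation.

\subsection{The quadric bundle} We set
\begin{equation}\label{Dq}
D:=\pi^{-1}(L)\subset Y.
\end{equation}

\begin{lem}\label{smooth}
Every fibre of $\pi$ is a quadric of rank at least $3$. The varieties $Y$ and $D$ are smooth and irreducible, and $D$ is rational.
\end{lem}

\begin{proof}
We work in any standard affine chart of $\PP^2$. By Jacobi's formula,
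\[
d(\det A)=\tr(\adj(A)\,dA).
\]
At a point of $\Delta$ the left side is non-zero. Hence $\adj(A)\neq0$ and $A$ has rank $3$ there. If $y$ spans the kernel of $A$, then $\adj(A)=c\,yy^T$ with $c\neq0$, and so
\[
y^T(dA)\,y=c^{-1}d(\det A)\neq0.
\]
A singular point $(x,[y])$ of $Y$ would satisfy both $Ay=0$ and $y^T(dA)y=0$, so there is none. Since $\Delta$ is transversal to $L$, the same computation on $L$ shows that $D$ is smooth. Both varieties are connected, because the fibres of $\pi$ are. The generic fibre of $D\to L$ is a smooth quadric surface over the $C_1$ field $\CC(L)$. It has a rational point, and therefore $D$ is rational.
\end{proof}

\subsection{Eichler transformations} Let $e,w$ be vectors with $q(e)=b(e,w)=0$, over any $\CC[x_1,x_2]$-algebra. The classical Eichler transformation is
\begin{equation}\label{eichler}
E_{e,w}(v):=v+b(v,e)\,w-b(v,w)\,e-\tfrac12\,q(w)\,b(v,e)\,e.
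\end{equation}
It preserves $b$, fixes $e$, and satisfies $E_{e,w}E_{e,w'}=E_{e,w+w'}$.

A \emph{hyperbolic pair} is a pair $(e,e^*)$ with $q(e)=q(e^*)=0$ and $b(e,e^*)=1$. Its orthogonal complement $N$ is a projective direct summand of rank two. For $w\in N$ we have
\begin{equation}\label{param}
E_{e,w}(e^*)=e^*+w-\tfrac12\,q(w)\,e.
\end{equation}
Thus $w\mapsto E_{e,w}(e^*)$ is a bijection from $N$ onto the set of vectors $v$ such that $(e,v)$ is a hyperbolic pair. We also note that if $q(e)=0$ and $b(e,v)=1$, then
\begin{equation}\label{partner}
\left(e,\ v-\tfrac12\,q(v)\,e\right)
\end{equation}
is a hyperbolic pair.

\begin{lem}\label{bundles}
The natural morphisms $X\to W$ and $W\to U$ are Zariski locally trivial, with fibres $\Gm$ and $\Aff^2$ respectively. Each of $U$, $W$, $X$ is smooth and surjective over $\Aff^2$, with irreducible fibres. The varieties $W$ and $X$ are affine.
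\end{lem}

\begin{proof}
The morphism $X\to W$ is a torsor for the action $\lambda\cdot(y,z)=(\lambda y,\lambda^{-1}z)$ of $\Gm$. Locally on $U$ we can lift $[y]$ to a vector $y$ and find $v$ with $b(y,v)=1$. Then \eqref{partner} and \eqref{param} identify $W$, over this open set, with a vector bundle of rank two.

The variety $U$ is the smooth locus of $\pi$ over $\Aff^2$. Its fibres are non-empty and irreducible by Lemma \ref{smooth}, and the same follows for $W$ and $X$. Clearly $X$ is affine. Finally $W$ is the non-vanishing locus of a section of an ample line bundle on a scheme projective over $\Aff^2$, so it is affine.
\end{proof}

\subsection{Actions along the fibres} We call a $\Ga$-action on $X$ \emph{vertical} if it fixes $x_1$ and $x_2$. For $a\in\Aff^2$, let $X_a$ be the fibre over $a$.

\begin{prop}\label{vertical}
At each point $P\in X_a$, the velocities of the vertical $\Ga$-actions span $T_PX_a$. The group generated by these actions is transitive on $X_a$.
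\end{prop}

\begin{proof}
Write $P=(a,y_0,z_0)$, and let $N\subset\CC^4$ be the orthogonal complement of $y_0,z_0$ for the matrix $A(a)$. Fix $\nu\in N$. Regarding $z_0$ and $\nu$ as constant vectors, we set
\[
w(x,y):=b(y,z_0)\,\nu-b(y,\nu)\,z_0.
\]
Then $b(y,w)=0$ identically, and $w$ does not depend on $z$. Hence
\[
\alpha_t(x,y,z):=\left(x,\ y,\ E_{y,\,tw(x,y)}(z)\right)
\]
is a vertical $\Ga$-action. We have $w(a,y_0)=\nu$, so its velocity at $P$ is $(\dot y,\dot z)=(0,\nu)$. Exchanging the roles of $y$ and $z$, we get a vertical action $\beta_t$ which fixes $z$ and has velocity $(\nu,0)$ at $P$.

These velocities span the subspace $N\oplus N$ of $T_PX_a$. It has codimension one, and the linear form
\[
\theta(\dot y,\dot z):=b(\dot y,z_0)
\]
vanishes on it. We need one more velocity, on which $\theta$ does not vanish.

Since $A(a)$ has rank at least $3$, we may choose $\nu$ with $q(\nu)\neq0$. For fixed $t$, consider the vertical action $r\mapsto\alpha_t\beta_r\alpha_{-t}$, and let $m(t)$ be the $y$-component of its velocity at $P$. As $\alpha_t$ fixes $y$, the vector $m(t)$ is also the $y$-component of the velocity of $\beta$ at
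\[
\alpha_{-t}(P)=(a,\ y_0,\ z_0-t\nu+O(t^2)).
\]
In particular $m(0)=\nu$. The action $\beta$ fixes both $z$ and $b(y,z)$, so $m(t)$ is orthogonal to the $z$-component of $\alpha_{-t}(P)$. Therefore
\[
b(m(t),z_0)=t\,q(\nu)+O(t^2),
\]
which is non-zero for general $t$. This proves the first assertion.

Composing five actions with independent velocities at $P$ gives a morphism $\Aff^5\to X_a$ which is \'etale at the origin and whose image lies in the orbit of $P$. So all orbits in $X_a$ are open. As $X_a$ is irreducible, there is only one.
\end{proof}

\section{Moving in the base}\label{reduction}

The main theorem rests on the following two results.

\begin{thm}\label{first}
If $q\in B$ is isotropic, then $X_q$ is flexible.
\end{thm}

\begin{thm}\label{second}
Let $q\in B$ be such that $Y_q$ is not universally $\CH_0$-trivial. Let $Z$ be a smooth irreducible variety with a dominant morphism $\rho:Z\to Y_q-D$, such that $\CC(Z)$ is purely transcendental over $\CC(Y_q)$. Then every spray $(E,p,\sigma)$ on $Z$ satisfies
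\begin{equation}\label{tangent}
\pi\circ\rho\circ\sigma=\pi\circ\rho\circ p.
\end{equation}
\end{thm}

\subsubsection{Deduction of Theorem \ref{mt} from Theorems \ref{first} and \ref{second}} Smoothness, irreducibility, affineness and the dimensions are given by Lemma \ref{bundles}.

\smallskip
\noindent\underline{Assertion (1).} The $Z_q$ are the fibres of a smooth quasi-projective morphism $\cZ\to B$. By Hironaka's theorem, $\cZ$ is the complement of a simple normal crossing divisor $\cD$ in a smooth variety $\overline{\cZ}$ projective over $B$. Remove from $B$ the images of the strata of $\cD$ which do not dominate $B$. By generic smoothness, $\overline{\cZ}$ and the remaining strata are smooth over a dense open subset $B^\circ$.

\smallskip
\noindent\underline{Assertion (2).} By Theorem \ref{first}, $X_q\times\Aff^n$ is flexible. By Lemma \ref{bundles}, the projection
\[
\phi:X_q\times\Aff^n\to Z_q
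\]
has a section $\iota$ on a Zariski neighbourhood $V$ of any given point $P\in Z_q$. Each $\Ga$-action $\alpha$ on $X_q\times\Aff^n$ gives a morphism
\[
V\times\Aff^1\to Z_q,\qquad (Q,t)\mapsto\phi(\alpha_t(\iota(Q))),
\]
which is the inclusion of $V$ at $t=0$. Since $d\phi$ is surjective at $\iota(P)$, the velocities of these morphisms span $T_PZ_q$. So $Z_q$ is elliptic by Theorem \ref{local}.

\smallskip
\noindent\underline{Assertion (3).} By Theorem \ref{hptthm} b) and Lemma \ref{bundles}, we may apply Theorem \ref{second} to $Z_q$. Every spray is then tangent to the fibres of the smooth morphism $Z_q\to\Aff^2$, so none is dominating. Applied to $\Ga$-actions, \eqref{tangent} gives $x_1,x_2\in\ML(X_q\times\Aff^n)$. Conversely, by Proposition \ref{vertical}, an element of this ring is constant on the fibres of the smooth surjection $X_q\times\Aff^n\to\Aff^2$. By faithfully flat descent it lies in $\CC[x_1,x_2]$.

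\smallskip
The isotropic forms are dense in $B^\circ$ by Theorem \ref{hptthm} a), and the very general ones by Baire's theorem. This gives the last assertions. \qed

\section{Proof of Theorem \ref{first}: when $q$ is isotropic}\label{isotropic}

Fix $a\in\Aff^2$. The set of points at which the velocities of $\Ga$-actions span the tangent space is stable under automorphisms. By Proposition \ref{vertical}, it therefore suffices to find \emph{one} point $P\in X_a$ and two $\Ga$-actions whose velocities at $P$ project to a basis of $T_a\Aff^2$.

\subsubsection{Step 1: {\bf An isotropic vector which does not vanish at $a$}} A rational section of $\pi$ may be undefined at $a$. We repair this on the discriminant double cover. The passage from a quadric surface bundle to a quaternion algebra on this cover is classical; see \cite{aps} for the case of degenerate fibres.

\begin{lem}\label{localisotropy}
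Let $R=\cO_{\Aff^2,a}$, with maximal ideal $\fm$. There is $s\in R^4$ with $q(s)=0$ and $s\not\equiv0\bmod\fm$.
\end{lem}

\begin{proof}
As $A(a)$ has rank at least $3$, a change of basis over $R$ gives
\[
q=q_0\perp\langle u\delta\rangle,\qquad q_0=\langle u_1,u_2,u_3\rangle,\qquad u=u_1u_2u_3\in R^\times.
\]
The element $\delta$ is a unit multiple of $\det A$. Since $\Delta$ is smooth, either $\delta$ is a unit or $\delta\in\fm-\fm^2$. In both cases
\[
R':=R[\tau]/(\tau^2-\delta)
\]
is a regular semilocal ring, hence a product of regular domains.

Let $C\subset\PP^2_R$ be the smooth conic $q_0=0$. It is the Severi--Brauer scheme of the quaternion algebra $\mathcal H=(-u_1u_2,-u_1u_3)$, whose norm form is similar to $q_0\perp\langle u\rangle$. Over the total ring of fractions of $R'$, the form $q_0\perp\langle u\rangle$ is isometric to $q$. It is thus isotropic over each factor, and $\mathcal H$ splits there. By Theorem \ref{ag}, the Brauer class of $\mathcal H$ vanishes over $R'$. As $R'$ is semilocal, we get $C_{R'}\simeq\PP^1_{R'}$, and consequently
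\begin{equation}\label{lift}
C(R')\to C(R'/\fm R')
\end{equation}
is surjective.

The scheme $\Spec(R'/\fm R')$ has length two over $\CC$. Choose a closed immersion of it into the closed fibre of $C$, and lift this by \eqref{lift}. The lift is represented by a vector $e+\tau f$ with $e,f\in R^3$. The reductions of $e$ and $f$ modulo $\fm$ are linearly independent, since otherwise the chosen immersion would factor through a reduced point. Let $b_0$ be the bilinear form of $q_0$. The equation $q_0(e+\tau f)=0$ says that
\begin{equation}\label{ef}
q_0(e)=-\delta\,q_0(f),\qquad b_0(e,f)=0.
\end{equation}

Let $G=\mathrm{diag}(u_1,u_2,u_3)$ and $e':=\adj(G)(e\times f)$, where $\times$ is the cross product. Then $e'\not\equiv0\bmod\fm$. By Lagrange's identity and \eqref{ef},
\[
q_0(e')=u\left(q_0(e)q_0(f)-b_0(e,f)^2\right)=-u\delta\,q_0(f)^2.
\]
The vector $s=(e',q_0(f))$ has the required properties.
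\end{proof}

Return to the original basis, clear denominators, and divide by the greatest common divisor of the entries. We obtain
\begin{equation}\label{svector}
s\in\CC[x_1,x_2]^4,\qquad q(s)=0,
\end{equation}
whose zero set $\Sigma\subset\Aff^2$ is finite and does not contain $a$.

We claim that $A(x)s(x)\neq0$ for $x\notin\Sigma$. Differentiating $s^TAs=0$ gives
\[
s^T(dA)\,s+2\,s^TA\,ds=0.
\]
If $As$ vanished at a point $x\notin\Sigma$, then so would $s^T(dA)s$. The point $(x,[s(x)])$ would be singular on $Y$, contrary to Lemma \ref{smooth}.

\subsubsection{Step 2: {\bf Cylinders in $X$}} Consider the regular function
\begin{equation}\label{hfunction}
h:=b(s,y)
\end{equation}
on $X$. Since $A(a)s(a)\neq0$, by \eqref{partner} there is a point $P=(a,y_0,s(a))\in X_a$. It satisfies $h(P)=1$.

Let $(\ell,\ell')$ be linear coordinates on $\Aff^2$ with $\ell(a)\notin\ell(\Sigma)$. This excludes only finitely many directions for $\ker\ell$. Set
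\[
g:=\prod_{c\in\Sigma}\left(\ell-\ell(c)\right),\qquad \Lambda:=\CC[\ell,g^{-1}][\ell'].
\]
By Step 1, the vector $As$ has no zero on $\Spec\Lambda$. So \eqref{partner} completes $s$ to a hyperbolic pair $(s,s^*)$ over $\Lambda$. Its orthogonal complement $N$ is a projective $\Lambda$-module of rank two. It is free by Theorem \ref{seshadri}.

Let $(y,z)$ be a hyperbolic pair over a $\Lambda$-algebra $\Lambda'$, with $h=b(s,y)$ invertible. By \eqref{param}, there is a unique $w\in N\otimes\Lambda'$ such that $h^{-1}y=E_{s,w}(s^*)$. Then $(s^*,E_{s,-w}(hz))$ is a hyperbolic pair. By \eqref{param} again, its second vector is $E_{s^*,w'}(s)$ for a unique $w'\in N\otimes\Lambda'$. Hence the formulae
\[
y=h\,E_{s,w}(s^*),\qquad z=h^{-1}E_{s,w}E_{s^*,w'}(s),
\]
together with a basis of $N$, define an isomorphism
\begin{equation}\label{cylinder}
\cO(X)[(gh)^{-1}]\simeq\CC[\ell,g^{-1},h^{\pm1},w_1,w_2,w'_1,w'_2][\ell'].
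\end{equation}

\subsubsection{Step 3: {\bf Extension of the translations to $X$}} Let $\partial$ be the derivation $\partial/\partial\ell'$ of the ring \eqref{cylinder}. It is locally nilpotent and kills $gh$. As $\cO(X)$ is finitely generated, $(gh)^k\partial$ preserves $\cO(X)$ for large $k$, and it is again locally nilpotent. It therefore defines a $\Ga$-action on $X$.

This action fixes $\ell$, and its velocity sends $\ell'$ to $(gh)^k$, which does not vanish at $P$. So its velocity at $P$ projects to a non-zero vector of $\ker\ell\subset T_a\Aff^2$. The point $P$ was chosen independently of $\ell$. Two non-proportional choices of $\ell$ thus give the two actions we wanted, and Theorem \ref{first} is proved. \qed

\section{Proof of Theorem \ref{second}: when $Y_q$ is not universally $\CH_0$-trivial}\label{general}

Write $Y=Y_q$, and set
\begin{equation}\label{fields}
K:=\CC(Y),\qquad F:=\CC(Z).
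\end{equation}
Let $\eta\in Y(K)$ be the generic point, and fix a point $o\in D(\CC)$. By Theorem \ref{diagonal} a), the classes $[\eta]$ and $[o]$ are different in $\CH_0(Y_K)$. Since $F/K$ is purely transcendental, Theorem \ref{diagonal} c) gives
\begin{equation}\label{nonzero}
[\eta]\neq[o]\quad\text{in }\CH_0(Y_F).
\end{equation}

\begin{lem}\label{nolines}
Let $\gamma:\Aff^1_F\to(Y-D)_F$ be an $F$-morphism with $\gamma(0)=\eta$. Then $\pi\circ\gamma$ is constant.
\end{lem}

\begin{proof}
Extend $\gamma$ to $\overline\gamma:\PP^1_F\to Y_F$. The map $\pi\circ\gamma$ is a pair of polynomials with coefficients in $F$. Suppose that one of them is not constant. It then has a pole at infinity, so that
\[
\xi:=\overline\gamma(\infty)\in D(F).
\]
By Lemma \ref{smooth}, the variety $D$ is smooth, projective and rational. By Theorem \ref{diagonal} b), we have $[\xi]=[o]$ in $\CH_0(D_F)$, hence in $\CH_0(Y_F)$. The curve $\overline\gamma$ shows that $[\eta]=[\xi]$. This contradicts \eqref{nonzero}.
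\end{proof}

Now let $(E,p,\sigma)$ be a spray on $Z$. The fibre of $E$ over the generic point of $Z$ is a vector space $\Aff^r_F$. On it, $\rho\circ\sigma$ induces an $F$-morphism
\[
\Gamma:\Aff^r_F\to(Y-D)_F,\qquad\Gamma(0)=\eta.
\]
For $v\in F^r$, Lemma \ref{nolines} applied to $t\mapsto\Gamma(tv)$ gives $\pi(\Gamma(v))=\pi(\eta)$. As $F$ is infinite, the polynomial map $\pi\circ\Gamma$ is constant. So \eqref{tangent} holds at the generic point of $E$, and hence on all of $E$. This proves Theorem \ref{second}. \qed

\subsubsection{On the role of the boundary}\label{complete} Lemma \ref{nolines} uses the regular functions $x_1,x_2$ to force an affine line to end on $D$. It says nothing about sprays on the projective variety $Y_q$ itself, and we do not know whether ellipticity can change in a smooth projective family. Elliptic projective varieties are rationally connected, and rational connectedness is a deformation invariant. Such a family would therefore contain a rationally connected complex projective manifold which is not elliptic, and we know of no such manifold.

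\appendix
\section{Results quoted from the literature}

The first statement follows from Gromov's localization lemma \cite[3.5.B]{gromov} and the equivalence of algebraic ellipticity with subellipticity \cite{kzsub}.

\begin{thm}[{\cite[Lemma 2.5]{kzcubic}, see also \cite[Lemma 2.1]{dkz}}]\label{local}
Let $Z$ be a smooth complex variety. Suppose that each $P\in Z$ has a Zariski neighbourhood $V$ and morphisms $\sigma_i:V\times\Aff^1\to Z$, with $\sigma_i(Q,0)=Q$ for all $Q\in V$, such that the vectors $\partial_t\sigma_i(P,0)$ span $T_PZ$. Then $Z$ is elliptic.
\end{thm}

\begin{thm}\label{diagonal}
Let $Y$ be a smooth irreducible projective complex variety, with function field $K$ and generic point $\eta\in Y(K)$, and let $o\in Y(\CC)$.
\begin{enumerate}
\item[a)] \cite[Proposition 1.4]{ctp} The variety $Y$ is universally $\CH_0$-trivial if and only if $[\eta]=[o]$ in $\CH_0(Y_K)$.
\item[b)] \cite[Example 16.1.11]{fulton}, \cite[\S1]{ctp} If $Y$ is rational, it is universally $\CH_0$-trivial.
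\item[c)] If $F/K$ is a finitely generated purely transcendental extension, the map $\CH_0(Y_K)\to\CH_0(Y_F)$ is injective.
\end{enumerate}
\end{thm}

In c), a left inverse is obtained by specializing the variables to $0$ one at a time; see \cite[\S20.3]{fulton}.

\begin{thm}[{\cite[Theorem 7.2]{ag}}]\label{ag}
The Brauer group of a regular noetherian domain injects into that of its field of fractions.
\end{thm}

\begin{thm}[\cite{seshadri}]\label{seshadri}
Finitely generated projective modules over a polynomial ring in one variable over a principal ideal domain are free.
\end{thm}

\section*{Index of Notations}
\small
\begin{center}
\begin{tabular}{ll}
\hline
Symbol & Defined in\\
\hline
$A,\ b,\ q$ & \eqref{forms}\\
$Y_q,\ \pi$ & \eqref{Yq}\\
$L,\ \Delta,\ B,\ \ML$ & \S\ref{intro}\\
$U_q,\ W_q,\ X_q$ & \eqref{Uq}, \eqref{Wq}, \eqref{Xq}\\
$Z_q,\ B^\circ$ & Theorem \ref{mt}\\
$D$ & \eqref{Dq}\\
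$E_{e,w}$ & \eqref{eichler}\\
$s,\ \Sigma,\ h$ & \eqref{svector}, \eqref{hfunction}\\
$K,\ F$ & \eqref{fields}\\
\hline
\end{tabular}
\end{center}
\normalsize

\end{document}
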